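\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hbar}{\overline{\mathbb H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PSL}{\operatorname{PSL}_2(\Z)}

\begin{document}

\title{Speiser class models and the Farey tessellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that every model function is, up to a quasiconformal change of
variable, the restriction of an entire function with two critical values and
no finite asymptotic values. We give a short proof that does not use the
quasiconformal folding theorem. The tree underlying the entire function is
obtained instead by pruning the trivalent tree of the modular group. The proof
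also lowers the bound on the degrees of the critical points from $12$ to $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A transcendental entire function belongs to the Speiser class $\mathcal S$ if
its critical values and finite asymptotic values form a finite set, and to the
Eremenko-Lyubich class $\mathcal B$ if they form a bounded set. On each region
where such a function is large, it is the exponential of a conformal map onto
a half-plane \cite{EL}. Bishop's models describe this behavior without
reference to an entire function.

Let $\Omega=\bigcup_j\Omega_j$ be a non-empty union of disjoint, unbounded,
simply connected domains, only finitely many of which meet any compact set.
Let $\tau$ be a function on $\Omega$ such that
\begin{enumerate}
\item $\tau$ maps each $\Omega_j$ conformally onto the right half-plane, and
\item $\tau(z_n)\to\infty$ implies $z_n\to\infty$.
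\end{enumerate}
With $F=e^\tau$, the pair $(\Omega,F)$ is called a normalized model, and the
$\Omega_j$ are its tracts. For $\rho>0$ put
$\Omega(\rho)=\{z\in\Omega:\re\tau(z)>\rho\}$ and
$\Omega_j(\rho)=\Omega(\rho)\cap\Omega_j$.
Bishop showed that all models can be realized in $\mathcal B$ \cite{B-EL} and,
if extra tracts are allowed, in $\mathcal S$ \cite{B-S}. Our purpose is to give
a simple proof of the second result, in the following form.

\begin{thm}\label{main}
For every normalized model $(\Omega,F)$ and every $\rho>0$ there are a function
$f\in\mathcal S$ and a quasiconformal homeomorphism $\varphi:\C\to\C$ with
$F=f\circ\varphi$ on $\Omega(\rho)$, such that
\begin{enumerate}
\item $f$ has no finite asymptotic values and exactly two critical values,
      $\pm e^\rho$,
\item the local degree of $f$ is everywhere at most $3$,
\item the maximal dilatation of $\varphi$ has a bound depending only on $\rho$,
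\item $\varphi$ is conformal on $\Omega(\rho)$.
\end{enumerate}
\end{thm}

This contains Theorem 1.2 of \cite{B-S}, which has $12$ in (2) and
$\Omega(2\rho)$ in (4). That paper sketches how $12$ could be replaced by $4$,
and suggests $3$ as plausible but unverified.

The proof in \cite{B-S} has three stages. The components of
$\partial\Omega(\rho)$ are joined into a tree of bounded geometry, using a
Whitney decomposition. Infinitely many rays are added, so that every edge is
conformally long as seen from either side. Finally the quasiconformal folding
theorem of \cite{B-fold} is applied; this is where most of the work lies.
See \cite{Rippon} for a recent survey of the method. Our proof needs none of
these stages. Its only inputs are the Farey tessellation and classical facts
about conformal and quasiconformal maps.

As in Bishop's work, we build a quasiregular map that, on each complementary
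component of a tree, is the cosine of a quasiconformal map onto a half-plane.
The difficulty is to make these maps agree across the edges while keeping the
dilatation bounded. For the trivalent tree of the modular group this is
automatic, because M\"obius maps permute the complementary components. So we
remove a strip from each tract of the model, put the modular tree into each of
the simply connected pieces that remain, and prune it near the strips. The
components that are cut open by the pruning are uniformly quasiconformal to
triangles. Triangles of arbitrary sizes can be attached to a half-plane with
bounded distortion, and the halves of the strips provide the half-planes.

Several ideas are borrowed. Uniformizing the complement of the tracts and
interpolating in a strip is the starting point of \cite{B-EL}. Adding finite
trees to balance the edges comes from \cite{B-true,B-fold}, and the exponential
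growth of the conformal map of a half-strip is exploited in \cite{B-S}. The
closest use of the modular tree that we know is by Ivrii, Lin, Rohde and Sygal
\cite{ILRS}, who studied large trivalent trees and reproved the density theorem
of \cite{B-true} for polynomials with two critical values. Bishop and Rempe
\cite{BR} found an elementary substitute for folding when poles are allowed.
Cutting the line at mediants is the classical Farey dissection of the circle
method; see Chapter III of \cite{HW}. The other theorems of \cite{B-S}, such as
the sharp bound on the number of extra tracts, are not reproved here.

We write $\HH$ for the upper half-plane and $\Hbar=\HH\cup\R$. The notation
$A\simeq B$ means that $A/B$ lies between two positive absolute constants.

\section{Quasiconformal maps and trees}\label{review}

We use four standard facts; \cite{Ahlfors} and \cite{BF} are general references.

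\smallskip\noindent
{\bf Straightening:} a non-constant $K$-quasiregular map $g:\C\to\C$ factors as
$f\circ\varphi$, where $f$ is entire and $\varphi$ is a $K$-quasiconformal
homeomorphism of $\C$ that is conformal wherever $g$ is holomorphic.

\smallskip\noindent
{\bf Gluing:} a continuous map of locally bounded valence that is
$K$-quasiregular off a locally finite family of smooth arcs is $K$-quasiregular.
(The valence bound makes the derivative locally square integrable, and smooth
arcs are removable for continuous Sobolev functions.)

\smallskip\noindent
{\bf Extension from a line:} an $L$-bi-Lipschitz map $\R\to\C$ extends to a
quasiconformal homeomorphism of $\C$ whose dilatation is bounded in terms of
$L$ \cite{Tukia}.

\smallskip\noindent
{\bf Extension to a disk:} if $B_1,B_2$ are disks centered at $0$, and
$Q_1,Q_2$ are quasidisks with $\overline{Q_k}\subset B_k$, then every
quasiconformal map of $Q_1$ onto $Q_2$ extends to a quasiconformal map of $B_1$
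onto $B_2$ that is complex linear on $\partial B_1$. (This is interpolation of
quasisymmetric boundary values across an annulus; see Section 2.3 of \cite{BF}.)

\smallskip
The singular values will be read off from the following familiar criterion.
The degree of a point of a graph is the number of arcs issuing from it, so
interior points of edges have degree $2$.

\begin{lemma}\label{criterion}
Suppose $g:\C\to\C$ is quasiregular, $T\subset\C$ is a locally finite graph with
all degrees at most $3$, and $g(T)\subset[-1,1]$. Suppose that on each component
$X$ of $\C\setminus T$ we have $g=\cos\circ\,\Theta$, where $\Theta:X\to\HH$ is a
homeomorphism whose inverse extends to a continuous map $\Hbar\to\C$.
Then $g$ has no finite asymptotic values and is locally injective off
$g^{-1}(\pm1)$. At a point of $g^{-1}(\pm1)$, the local degree of $g$ equals
the degree of that point in $T$.
\end{lemma}

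\begin{proof}
By straightening we may assume $g$ is entire. Since $\cos$ is a covering map
from $\HH$ to $\C\setminus[-1,1]$, we have $T=g^{-1}([-1,1])$, and $g$ is locally
injective off $T$. A point of $T$ where $g$ has local degree $d$ has degree $2d$
in $T$ if its image lies in $(-1,1)$, and degree $d$ if its image is $\pm1$.
In the first case $2d\le3$ forces $d=1$. This proves the claims about degrees.

Call the closure of a component of $g^{-1}(\C\setminus\R)$ a sheet. The sheets
form a locally finite cover of $\C$. Each is the image of a half-strip
$[k\pi,(k+1)\pi]\times[0,\infty)$ under some $\Theta^{-1}$, so $g$ maps it
homeomorphically onto a closed half-plane. Suppose $g$ has a finite limit $c$
along a curve tending to $\infty$. By symmetry we may assume that
$c\notin(-\infty,-1]$, and hence that $g$ omits $(-\infty,-1]$ on the curve.
Two sheets that meet at a point over $x\in(-1,\infty)$ contain the same lift of
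the segment from $x$ to $1$, so they contain the same preimage of $1$. The curve
therefore stays in the finitely many sheets containing one preimage of $1$.
This is impossible, since $g$ is proper on each sheet.
\end{proof}

\section{Pruning the Farey tessellation}\label{pruning}

The integer translates of the usual fundamental domain of $\PSL$ fill the region
$$C_\infty=\{w\in\HH:|w-k|\ge1\text{ for all }k\in\Z\}.$$
Its boundary is a Lipschitz graph $y=\beta(x)$ made of circular arcs of length
$\pi/3$. Let $\ell(x)$ be signed arclength along this graph, measured from the
corner $e^{i\pi/3}$. Then
$$\Theta_\infty(x+iy)=6\ell(x)+i(y-\beta(x))$$
is a bi-Lipschitz map of $C_\infty$ onto $\Hbar$, and
$\Theta_\infty(w+1)=\Theta_\infty(w)+2\pi$.

Let $\Delta$ be the closed triangle with vertices $0$, $2\pi$ and $\pi+\pi i$.
We call the union of its two upper sides its roof. The next lemma takes the
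place of the folding theorem.

\begin{lemma}\label{cells}
Suppose $\delta:\R\to[0,1]$ is $1$-Lipschitz, and let $I=\{x:\delta(x)>0\}$.
Then $\HH\cup I$ has a locally finite tiling by relatively closed sets, called
cells. Each cell $C$ carries a homeomorphism $\Theta_C$, quasiconformal in the
interior with an absolute bound on the dilatation, and the following hold.
\begin{enumerate}
\item Either $C\subset\HH$ and $\Theta_C(C)=\Hbar$ (a full cell), or $C\cap\R$
is a compact interval (the opening of $C$) and $\Theta_C(C)=n\Delta$ for some
integer $n\ge1$. The region $C_\infty$, with the map $\Theta_\infty$, is a full
cell.
\item $\Theta_C$ maps the opening piecewise affinely onto the roof of $n\Delta$,
with $|\Theta_C'(x)|\simeq\delta(x)^{-2}$. Every $x\in I$ lies within
$2\delta(x)$ of an endpoint of an opening. We call these endpoints feet.
\item The maps $\cos\circ\,\Theta_C$ combine to give a continuous map $G$ on
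$\HH\cup I$ that is quasiregular in $\HH$, with an absolute bound on the
dilatation.
\item The curves $\Theta_C^{-1}(\R)$ form a locally finite graph in which the
feet have degree $1$ and all other points have degree $2$ or $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: where to stop.}
A Farey interval is an interval $J=[p/q,p'/q']$ with $q,q'\ge1$ and $p'q-pq'=1$.
Its mediant $(p+p')/(q+q')$ splits it into two Farey intervals, its children.
Put $s(J)=1/(q+q')$. Then $|J|=1/(qq')\le2s(J)$, and each child $J'$ satisfies
$s(J)/2\le s(J')<s(J)$.

Start with the intervals $[k,k+1]$, $k\in\Z$. If $s(J)\le\min_J\delta$, call $J$
terminal and stop. Otherwise split $J$ and repeat with its children. Along an
infinite line of descendants $s\to0$, so a line of intervals containing $x$
terminates if and only if $\delta(x)>0$. Thus the terminal intervals tile $I$.
Moreover,
\begin{equation}\label{size}
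s(J)\le\delta\le6s(J)\quad\text{on every terminal interval }J.
\end{equation}
Indeed, if $J$ has a parent $J^*$, then $\delta<s(J^*)$ somewhere on $J^*$, and
so $\delta<s(J^*)+|J^*|\le3s(J^*)\le6s(J)$ on $J$. If it has none, then
$s(J)=1/2$ and $\delta\le1$.

\smallskip\noindent
{\bf Step 2: the cells.}
The Farey tessellation of $\HH$ consists of the ideal triangles $(k,k+1,\infty)$
and, for each Farey interval, the ideal triangle spanned by its endpoints and
its mediant. It is invariant under $\PSL$. For each terminal interval $J$,
merge the triangles in the half-disk with diameter $J$ into a single tile.

Let $r$ be a vertex of a surviving triangle. A cusp coordinate at $r$ is an
element $w=w(z)$ of $\PSL$ with $w(r)=\infty$; it is unique up to adding an
integer. In this coordinate the Farey triangles at $r$ are the triangles
$(k,k+1,\infty)$. If $r\notin I$ (for example, if $r=\infty$), they all survive,
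and we define the cell $C_r$ to be the region $C_\infty$ of the $w$-plane.
If $r\in I$, then $r$ is the common endpoint of two terminal intervals. Their
half-disks become quadrants $\{\re w\le a\}$ and $\{\re w\ge b\}$, where $a<b$
are integers, and the triangles between the quadrants survive. In this case we
define, in the $w$-plane,
$$C_r=\{w\in\Hbar:|w-k|\ge1\text{ for all integers }k\in[a,b]\}\cup\{\infty\}.$$
See Figure \ref{cellfig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.78]
\fill[gray!20] (-3.5,0)--(-2,0) arc(180:60:1) arc(120:60:1) arc(120:60:1)
  arc(120:0:1)--(4.5,0)--(4.5,2.5)--(-3.5,2.5)--cycle;
\draw (-3.5,0)--(-2,0) (3,0)--(4.5,0);
\draw[very thick] (-2,0) arc(180:60:1) arc(120:60:1) arc(120:60:1) arc(120:0:1);
\draw[dashed] (-1,0)--(-1,2.5) (2,0)--(2,2.5);
\node at (-2.2,-.4) {$a-1$}; \node at (-1,-.45) {$a$};
\node at (2,-.4) {$b$}; \node at (3.2,-.4) {$b+1$};
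\node at (.5,1.8) {$C_r$};
\draw[->] (5,1.3)--(6.4,1.3) node[midway,above] {$\Theta_{C_r}$};
\filldraw[fill=gray!20] (6.6,0)--(11,0)--(8.8,2.2)--cycle;
\draw[very thick] (6.6,0)--(11,0);
\node at (6.6,-.4) {$0$}; \node at (11,-.4) {$2\pi n$};
\node at (8.8,.8) {$n\Delta$};
\end{tikzpicture}
\caption{\label{cellfig} A cell with $r\in I$, in its cusp coordinate. The chain
of arcs goes to the bottom of the triangle. The two rays, which form the
opening, go to the roof.}
\end{figure}

To see that the cells tile $\HH\cup I$, look at one tile at a time. Each
surviving triangle is shared among the cells of its three vertices, just as
$(0,1,\infty)$ is divided by the geodesic segments from $e^{i\pi/3}$ to $i$,
$1+i$ and $(1+i)/2$. Each half-disk is shared between the cells of its two
endpoints, just as the first quadrant is divided by the unit circle; the
dividing arc ends at the mediant. Hence the tiling is locally finite, and the
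cell boundaries form a graph with the degrees stated in (4). The feet are the
mediants of the terminal intervals, so the last claim of (2) follows from
$|J|\le2s(J)$ and (\ref{size}).

\smallskip\noindent
{\bf Step 3: values on the graph.}
In a cusp coordinate, the part of the boundary of a cell that lies in $\HH$ is a
chain of arcs of circles $|w-k|=1$. On such an arc define
\begin{equation}\label{values}
G=\cos\bigl(6\arg(w-k)\bigr).
\end{equation}
The cell on the other side has the cusp coordinate $-1/(w-k)$. This replaces
the argument by $\pi$ minus the argument, so both cells assign the same value
to $G$. The corners and ends of a chain occur at arguments in
$\frac\pi3\Z$. Hence $G=\cos6\ell$ along the whole chain, where $\ell$ is
arclength in the $w$-plane from any corner or end. By gluing, (3) will hold
provided that $\Theta_C=6\ell$ on the chain. For $r\notin I$ we simply take
$\Theta_{C_r}=\Theta_\infty\circ w$.

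\smallskip\noindent
{\bf Step 4: mapping the other cells to triangles.}
Let $r=p/q\in I$, in lowest terms, and let $J_-$ and $J_+$ be the terminal
intervals to its left and right. Their mediants are $r\pm s(J_\pm)/q$. After a
real translation the cusp coordinate is
$$w=-\frac1{q^2(z-r)},$$
so the two feet of $C_r$ lie at $w=-A$ and $w=B$, where $A=1/(q\,s(J_+))$ and
$B=1/(q\,s(J_-))$. The chain joining them consists of $n=b-a+3=A+B+1$ arcs of
length $\pi/3$. By (\ref{size}),
\begin{equation}\label{count}
A\simeq B\simeq n\simeq\frac1{q\,\delta(r)}.
\end{equation}

Parametrize the boundary of $C_r$ in the $w$-plane by setting $h(u)=Au$ for
$u\le-1$ and $h(u)=Bu$ for $u\ge1$, and letting $h$ run along the chain at
constant speed for $|u|\le1$. By (\ref{count}), $|h'|\simeq n$. The direction of
$h'$ lies in $[-\frac\pi6,\frac\pi6]$, except on the first and last of the $n$
arcs, where it lies in $[\frac\pi6,\frac\pi2]$ and $[-\frac\pi2,-\frac\pi6]$
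respectively. These two arcs are at horizontal distance at least $2$. It follows
that every subarc has length comparable to its chord, so $h/n$ is bi-Lipschitz
with an absolute constant. By extension from a line, $h$ extends to a map of
$\Hbar\cup\{\infty\}$ onto $C_r$ that is quasiconformal with an absolute bound.

Fix, once and for all, a quasiconformal map $\Theta_0$ of $\Hbar\cup\{\infty\}$
onto $\Delta$ that sends $[-1,1]$ affinely onto $[0,2\pi]$, and sends the rays
$[1,\infty]$ and $[-\infty,-1]$ onto the two sides of the roof by affine
functions of $1/u$. (Transfer these boundary values to the unit circle by a
M\"obius map, and extend radially.) Define
$$\Theta_{C_r}=n\,\Theta_0\circ h^{-1}\circ w .$$
This equals $6\ell$ on the chain. On each of the two intervals between $r$ and a
foot, $1/u$ is an affine function of $z$, and hence so is $\Theta_{C_r}$. These
intervals have length $s(J_\pm)/q\simeq\delta(r)/q$, and their images have
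length $\sqrt2\,\pi n$. By (\ref{count}) and (\ref{size}),
$$|\Theta_{C_r}'(x)|\simeq\frac{nq}{\delta(r)}\simeq\delta(r)^{-2}
\simeq\delta(x)^{-2}$$
on the opening. This proves (2) and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}: part 1, outside the strips}\label{outside}

Let $t=\rho/3$. Write $\tau=t(\xi+i\eta)$ and use $(\xi,\eta)$ as coordinates on
each tract. By the definition of a model, for each $c>0$ the sets
$\Omega_j\cap\{\xi\ge c\}$ are closed and form a locally finite family. Divide
the plane into the pieces
$$S_j=\Omega_j\cap\{1\le\xi\le2\},\qquad D_j=\Omega_j\cap\{\xi>2\},\qquad
W=\C\setminus\bigcup_j(S_j\cup D_j).$$
We call $S_j$ a strip. Its two sides are analytic curves parametrized by $\eta$;
one lies on $\partial W$ and the other is $\partial D_j$. In this section $D$
denotes $W$ or any one of the $D_j$.

\begin{lemma}\label{charts}
There are an open set $I_D\subset\R$ and a homeomorphism
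$\Psi_D:\overline D\to\HH\cup I_D$, quasiconformal in $D$ with a bound depending
only on $\rho$, such that:
\begin{enumerate}
\item on each boundary curve of $D$, the map $\Psi_D$ is a smooth function
$\psi(\eta)$ with $\psi'\ne0$ and $|\psi''|\le4|\psi'|$;
\item if $D=D_j$, then $\Psi_D$ maps $\Omega_j(\rho)$ into $C_\infty$, and
$\cos\circ\,\Theta_\infty\circ\Psi_D=e^{\tau-\rho}$ on $\Omega_j(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compressing $0<\xi<\infty$ onto $0<\xi<1$ in every tract, without moving points
where $\xi\le1/2$, gives a homeomorphism of $\C$ onto $W$. So $W$ is simply
connected, and we let $\Psi_W:W\to\HH$ be a Riemann map. By Schwarz reflection
it extends across the boundary curves, and it maps them homeomorphically onto
disjoint open arcs of $\R\cup\{\infty\}$. These arcs cannot cover the circle, so
we may assume that they omit $\infty$. In each tract, the reflected map is a
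univalent function of $\xi+i\eta$ on $0<\xi<2$. Bieberbach's inequality
$|a_2|\le2$, applied in the disks of radius $1$ centered on $\xi=1$, gives (1).

For $D_j$ we take $\Psi_{D_j}=\alpha\circ\tau$, with a map $\alpha$ that depends
only on $\rho$. The cosine is a universal covering of $\{|w|>1\}$ by the domain
$U=\{x+iy:\sinh y>|\sin x|\}$. Hence there is a conformal map
$\chi:\{\re\tau>\rho\}\to U$ with $\cos\chi(\tau)=e^{\tau-\rho}$ and
$\chi(\tau+2\pi i)=\chi(\tau)-2\pi$. Put $\alpha=\Theta_\infty^{-1}\circ\chi$.
This maps $\{\re\tau>\rho\}$ quasiconformally onto the region above a
$1$-periodic Lipschitz graph in $\HH$, and
$\alpha(\tau+2\pi i)=\alpha(\tau)-1$. So
$$e^{-\tau}\mapsto e^{2\pi i\alpha(\tau)},\qquad 0\mapsto0,$$
is a quasiconformal map of the disk of radius $e^{-\rho}$ onto a quasidisk whose
closure lies in the unit disk. Extend it to a quasiconformal map of the disk of
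radius $e^{-2t}$ onto the unit disk that is linear on the boundary. Lifting, we
extend $\alpha$ to a quasiconformal map of $\{\re\tau\ge2t\}$ onto $\Hbar$ that
is affine on the boundary line. Then $\psi''=0$, and (2) holds by construction.
\end{proof}

We now decide where to prune. Let $\lambda_j$ be a positive integer. For each
side of $S_j$, with its domain $D$ and its function $\psi$, define
\begin{equation}\label{delta}
\delta_D(\psi(\eta))=\left(\frac{|\psi'(\eta)|}{\lambda_je^{5|\eta|}}\right)^{1/2}.
\end{equation}
This defines $\delta_D$ on $I_D$. Put $\delta_D=0$ on $\R\setminus I_D$.

\begin{lemma}\label{choice}
If each $\lambda_j$ is large enough, then every $\delta_D$ satisfies the
hypotheses of Lemma \ref{cells}, and on each side of each strip there is a point
with $|\eta|\le1$ that $\Psi_D$ maps to a foot.
\end{lemma}

\begin{proof}
Fix a side of $S_j$ and let $c=|\psi'(0)|$. By Lemma \ref{charts},
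$ce^{-4|\eta|}\le|\psi'(\eta)|\le ce^{4|\eta|}$, and the derivative of
$\log\delta_D(\psi(\eta))$ is at most $9/2$ in absolute value. Therefore, at
$x=\psi(\eta)$,
$$\delta_D(x)\le\Bigl(\frac c{\lambda_j}\Bigr)^{1/2}e^{-|\eta|/2},\qquad
|\delta_D'(x)|\le\frac92\,\frac{\delta_D(x)}{|\psi'(\eta)|}
\le\frac92\,(c\lambda_j)^{-1/2}.$$
For large $\lambda_j$ both bounds are at most $1$. Since $\delta_D$ tends to $0$
at both ends of each component of $I_D$, it is then $1$-Lipschitz on $\R$.
There is a foot within $2(c/\lambda_j)^{1/2}$ of $\psi(0)$, and for large
$\lambda_j$ it lies in $\psi([-1,1])$. All these conditions on $\lambda_j$
involve only the two sides of $S_j$.
\end{proof}

Apply Lemma \ref{cells} to each $\delta_D$, and define $g=G\circ\Psi_D$ on
$\overline D$. We transfer the cells, openings, feet and graph to $\overline D$
by $\Psi_D$, and from now on write $\Theta_C$ for $\Theta_C\circ\Psi_D$. The
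openings tile the sides of the strips. By Lemma \ref{cells}(2) and
(\ref{delta}), on each opening in $\partial S_j$,
\begin{equation}\label{speed}
\left|\frac{d\Theta_C}{d\eta}\right|\simeq
\frac{|\psi'(\eta)|}{\delta_D(\psi(\eta))^2}=\lambda_je^{5|\eta|}.
\end{equation}
The geometry of the model has disappeared from this estimate, apart from the
constant $\lambda_j$, which will only act as a scale factor.

\section{Proof of Theorem \ref{main}: part 2, inside the strips}\label{inside}

On each side of $S_j$ choose a foot with $|\eta|\le1$, and join these two feet
by a crosscut that is a straight segment in the $(\xi,\eta)$ coordinates.
Parametrize it affinely by $u\in[0,1]$, and set $g=\cos(2\pi\lambda_ju)$ on it.
This does not depend on the direction of the parametrization, and it agrees with
the value $g=1$ at the feet. Let $T$ be the union of all the crosscuts and all
the graphs from Section \ref{outside}.

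The crosscut divides $S_j$ into two closed half-strips. Let $V$ be one of them.
Let $X_V$ be the union of $V$ and the cells whose openings lie on $\partial V$,
with the points of $T$ removed.

\begin{lemma}\label{fill}
The map $g$ extends continuously to $V$, and is quasiregular in the interior of
$V$ with an absolute bound on the dilatation. On $X_V$ it equals
$\cos\circ\,\Theta$, where $\Theta:X_V\to\HH$ is a homeomorphism whose inverse
extends continuously to $\Hbar$.
\end{lemma}

\begin{proof}
Lengths in $V$ are measured in the $(\xi,\eta)$ coordinates. We first find a map
$\sigma:V\to\Hbar$, quasiconformal with an absolute bound, whose speed along
$\partial V$ is $\simeq\lambda_je^{5|\eta|}$. A vertical shear that moves points
by at most $1$, followed if necessary by a half-turn, takes $V$ to
$[1,2]\times[0,\infty)$. Next apply
$$(\xi,\eta)\mapsto e^{5\eta}e^{i\pi(2-\xi)},$$
which maps this half-strip onto $\Hbar\cap\{|w|\ge1\}$. By extension from a
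line, the latter set has a fixed quasiconformal map onto $\Hbar$ that preserves
arclength on the boundary. Finally multiply by $\lambda_j$.

Now traverse $\partial V$ with $V$ on the left. We pass infinitely many openings,
then the crosscut, then infinitely many more openings. The cells lie on our
right and the maps $\Theta_C$ preserve orientation, so each $\Theta_C$ traces the
roof of its triangle from left to right. Add a multiple of $2\pi$ to each
$\Theta_C$, which does not change $g$, so that consecutive triangles touch at a
vertex, except for a gap of length $2\pi\lambda_j$ at the crosscut. Map the
crosscut affinely onto this gap. See Figure \ref{facefig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.8]
\filldraw[fill=gray!20] (0,0)--(.5,.5)--(1,0)--(2.4,1.4)--(3.8,0)--(4.1,.3)
  --(4.4,0)--cycle;
\filldraw[fill=gray!20] (6.6,0)--(7.3,.7)--(8,0)--(8.3,.3)--(8.6,0)--(10.4,1.8)
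  --(12.2,0)--cycle;
\draw[very thick] (0,0)--(12.2,0);
\node at (-.5,0) {$\cdots$}; \node at (12.8,0) {$\cdots$};
\node at (5.5,-.4) {crosscut};
\node at (5.7,1.6) {$\Theta(V)$};
\end{tikzpicture}
\caption{\label{facefig} The cells go to the triangles, and the half-strip $V$
goes to the region above them.}
\end{figure}

We have now defined a continuous map $\Theta$ on $\partial V$, with
$g=\cos\circ\,\Theta$. For $u\in\R$ write
$$\Theta(\sigma^{-1}(u))=\theta(u)+iH(u).$$
The roofs have slopes $\pm1$, so $|H'|\le\theta'$ almost everywhere. By
(\ref{speed}) on the openings, and by construction on the crosscut, $\Theta$ and
$\sigma$ have comparable speeds along $\partial V$. Hence $\theta'\simeq1$, and
$$u+iv\mapsto\theta(u)+i(H(u)+v)$$
is a bi-Lipschitz map, with an absolute constant, from $\Hbar$ onto the closed
region above the triangles and the gap. Define $\Theta$ on $V$ by composing this
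map with $\sigma$, and put $g=\cos\circ\,\Theta$.

The triangles and the region above them tile $\Hbar$. The inverses of the maps
$\Theta_C$ and $\Theta|_V$ agree along the roofs, so they combine to give a
continuous map of $\Hbar$. It sends $\R$ into $T$, and sends $\HH$ bijectively,
hence homeomorphically, onto $X_V$.
\end{proof}

\section{Proof of Theorem \ref{main}: part 3, final details}\label{final}

We have defined $g$ on the whole plane. The cells and half-strips form a locally
finite closed cover, and on each of them $g$ is the cosine of a homeomorphism.
The definitions agree on the overlaps, so $g$ is continuous and has locally
bounded valence. It is quasiregular in $W$, in each $D_j$ and in the interior of
each half-strip, with a bound that depends only on $\rho$. By gluing along the
crosscuts and the sides of the strips, $g$ is quasiregular on $\C$ with the same
bound. Lemma \ref{charts}(2) gives
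$$g=e^{-\rho}F\quad\text{on }\Omega(\rho).$$
Straightening yields $e^\rho g=f\circ\varphi$ with $f$ entire. Then
$F=f\circ\varphi$ on $\Omega(\rho)$, and (3) and (4) of Theorem \ref{main} hold.
Since $F$ is infinite-to-one, $f$ is transcendental.

The graph $T$ is locally finite, and $g(T)\subset[-1,1]$. All its degrees are at
most $3$, because each crosscut is attached at feet, which had degree $1$. The
components of $\C\setminus T$ are the interiors of the full cells and the sets
$X_V$. By Lemmas \ref{cells} and \ref{fill}, they satisfy the hypothesis of
Lemma \ref{criterion}. Thus $f$ has no finite asymptotic values, has no critical
values other than $\pm e^\rho$, and has local degree at most $3$. Both critical
values occur: by (\ref{values}), the boundary point $e^{i\pi/3}$ of $C_\infty$
gives a point of degree $3$ in $T$ where $g=1$, and the boundary point $i$ gives
a point of degree $2$ where $g=-1$. This proves (1) and (2), shows that
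$f\in\mathcal S$, and completes the proof of Theorem \ref{main}. \qed

\medskip
As in \cite{B-S}, the dilatation can be kept bounded as $\rho\to\infty$. For
$\rho>1$, apply the theorem with parameter $1$ to the normalized model
$(\Omega(\rho-1),e^{1-\rho}F)$, and multiply the resulting function by
$e^{\rho-1}$.

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, second edition,
American Mathematical Society, 2006.

\bibitem{B-true}
C.~J. Bishop, True trees are dense, \emph{Invent. Math.} 197 (2014), 433--452.

\bibitem{B-fold}
C.~J. Bishop, Constructing entire functions by quasiconformal folding,
\emph{Acta Math.} 214 (2015), 1--60.

\bibitem{B-EL}
C.~J. Bishop, Models for the Eremenko-Lyubich class,
\emph{J. Lond. Math. Soc.} (2) 92 (2015), 202--221.

\bibitem{B-S}
C.~J. Bishop, Models for the Speiser class,
\emph{Proc. Lond. Math. Soc.} (3) 114 (2017), 765--797; arXiv:2501.01931.

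\bibitem{BR}
C.~J. Bishop and L.~Rempe, Non-compact Riemann surfaces are equilaterally
triangulable, arXiv:2103.16702.

\bibitem{BF}
B.~Branner and N.~Fagella, \emph{Quasiconformal surgery in holomorphic
dynamics}, Cambridge University Press, 2014.

\bibitem{EL}
A.~E. Eremenko and M.~Yu. Lyubich, Dynamical properties of some classes of
entire functions, \emph{Ann. Inst. Fourier (Grenoble)} 42 (1992), 989--1020.

\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers},
sixth edition, Oxford University Press, 2008.

\bibitem{ILRS}
O.~Ivrii, P.~Lin, S.~Rohde and E.~Sygal, Shapes of infinite conformally
balanced trees, arXiv:2310.20627.

\bibitem{Rippon}
P.~J. Rippon, Quasiconformal folding -- a review of `Models for the
Eremenko-Lyubich class', arXiv:2609.02806.

\bibitem{Tukia}
P.~Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line
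into the plane, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 6 (1981), 89--94.

\end{thebibliography}

\end{document}
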